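\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cb}{c_{\rm bir}}
\newcommand{\ob}{\hat c_{\rm bir}}
\newcommand{\PL}{\simeq_{\rm PL}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Src}{Src}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Exc}{Exc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
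\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Birational complexity and cores of dual complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dual complex of a log Calabi--Yau pair of birational complexity $c$ is the join of a sphere or a disk with a polyhedron of dimension at most $c-1$. The dimension and the coefficients of the pair are arbitrary. In coregularity zero, the bound is attained for every dual complex. This sharpens, and for fractional boundaries corrects, a theorem of Mauri and Moraga. We also determine the possible birational complexities in index one and coregularity zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{log Calabi--Yau pair} is a projective log canonical pair $(X,B)$, with real coefficients, such that $K_X+B\sim_\rr 0$. There are two ways to compare such a pair with a toric one. The first is numerical. The \emph{complexity} of $(X,B)$ is
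\[
c(X,B)=\dim X+\rank\Cl(X)_\qq-|B|,
\]
where $|B|$ is the sum of the coefficients of $B$; see \cite{BMSZ18}. Its infimum over the crepant birational models of the pair is the \emph{birational complexity} $\cb(X,B)$ of Mauri and Moraga \cite{MM24}. The second is topological. The dual complex $\DD(X,B)$ of a toric boundary is a sphere, and Koll\'ar and Xu asked whether in general it is a finite quotient of a sphere \cite[Question 4]{KX16}.

The main theorem of Mauri and Moraga \cite[Theorem 1.14]{MM24} states that $\DD(X,B)$ is a union of two collapsible subcomplexes when $\cb(X,B)<\dim X$. We prove a statement that applies to every value of the birational complexity and does not involve the dimension.

\begin{theorem}\label{thm:weak}\emph{(weaker version of Theorem~\ref{thm:main})}
Let $(X,B)$ be a log Calabi--Yau pair. Then $\DD(X,B)\PL\Sigma*\KK$, where $\Sigma$ is a sphere or a disk and
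\[
\dim\KK\leq \cb(X,B)-1.
\]
\end{theorem}

Spheres and disks always carry their standard PL structures, and the empty set is the sphere of dimension $-1$.

\subsection{Cores of dual complexes}
A compact polyhedron is \emph{reduced} if it is neither a PL cone nor a PL suspension. By a theorem of Morton \cite{Mor70}, every compact polyhedron $P$ is a join $\Sigma*\KK$ of a sphere or a disk with a reduced polyhedron, and both factors are unique. We call $\Sigma$ the \emph{axis} and $\KK$ the \emph{core} of $P$.

The full statement uses two more invariants. The \emph{source} $\Src(X,B)$ is a minimal stratum of a dlt model, with its induced boundary. It is a klt log Calabi--Yau pair, and its dimension is the coregularity $\coreg(X,B)$. We write $\ob\geq 0$ for the birational version of the orbifold complexity of Moraga and Svaldi \cite{MS21}; see Definition~\ref{def:orb}.

\begin{theorem}\label{thm:main}
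Let $(X,B)$ be a log Calabi--Yau pair. Then
\begin{equation}\label{eq:main}
\cb(X,B)\ \geq\ \ob(X,B)\ \geq\ \dim\core\DD(X,B)+1+\ob(\Src(X,B)).
\end{equation}
Moreover, on every dlt crepant model of $(X,B)$, the core is the dual complex of a stratum.
\end{theorem}

The next theorem shows that the bound cannot be improved for any dual complex of coregularity zero, whatever the source.

\begin{theorem}\label{thm:optimal}
Let $P$ be the dual complex of a log Calabi--Yau pair of coregularity zero. Then
\[
\min\{\cb(X,B)\mid \DD(X,B)\PL P\}=\dim\core P+1,
\]
where $(X,B)$ ranges over log Calabi--Yau pairs of all dimensions. Furthermore, for every klt log Calabi--Yau pair $(V,B_V)$, the second inequality in \eqref{eq:main} is an equality for some pair with dual complex $P$ and source $(V,B_V)$.
\end{theorem}

\subsection{Small birational complexity}
Theorem~\ref{thm:main} and its proof give the following descriptions.

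\begin{corollary}\label{cor:small}
Let $(X,B)$ be a log Calabi--Yau pair of dimension $n$, and let $c=\cb(X,B)$.
\begin{enumerate}
\item If $c<3$, then $\DD(X,B)$ is a PL sphere or a PL disk.
\item If $c<4$, then $\DD(X,B)$ is a PL sphere, a PL disk, or the join of one of these with $\rr\pp^2$.
\item If $c<n-\coreg(X,B)$, then $\DD(X,B)$ is a cone or a suspension.
\item If $K_X+B\sim 0$ and $c<n$, then $\DD(X,B)\PL \mathbb S^{n-c-1}*\DD(W,B_W)$ for a log Calabi--Yau pair $(W,B_W)$ of dimension $c$ with $K_W+B_W\sim0$.
\end{enumerate}
In cases {\rm(3)} and {\rm(4)}, if $\DD(X,B)$ is a PL manifold, then it is a PL sphere or a PL disk.
\end{corollary}

Parts (1) and (2) make no smoothness assumption on the dual complex. The last assertion includes dual complexes of dimension four, for which \cite[Theorem 1.15]{MM24} does not determine the PL structure of the sphere.

The threshold in (3) is sharp, and it cannot be replaced with $n$. For each $n\geq4$, Example~\ref{ex:counter} gives an $n$-dimensional pair with $\cb=3$ and dual complex $\rr\pp^2$. Hence Theorems 1.3, 1.14 and 1.15 of \cite{MM24} do not hold for arbitrary coefficients, as they are stated there. Their conclusions do hold under the hypotheses of (3) or (4).

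\subsection{Values of the birational complexity}
One ingredient of the proof is an adjunction inequality.

\begin{theorem}\label{thm:adj}
Let $W$ be a stratum of a dlt log Calabi--Yau pair $(X,B)$. Then $\ob(W,B_W)\leq\ob(X,B)$. For pairs of coregularity zero, $\ob$ and $\cb$ agree.
\end{theorem}

The question of which birational complexities occur in coregularity zero is raised in \cite[\S 1]{MM24}. In index one, the values for threefolds are $0$, $2$ and $3$ \cite{LMV24}. The value $1$ never occurs \cite{ELY25}, and birationally superrigid varieties give the maximal value \cite{Mor24}. Theorem~\ref{thm:adj} supplies the remaining values.

\begin{theorem}\label{thm:values}
Let $n\geq3$. The birational complexities of complex $n$-dimensional log Calabi--Yau pairs of coregularity zero with $K_X+B\sim0$ are exactly $0,2,3,\dots,n$.
\end{theorem}

\subsection{Earlier work and methods}
Mauri used joins to describe the dual complexes of certain dlt pairs on Mori fiber spaces \cite{Mau20}. Zhu proved a join decomposition along the quasi-Albanese morphism, up to homotopy and after a finite cover \cite{Zhu26}. In index one, Moraga found $n-\cb$ conic fibrations in a birational tower of Mori fiber spaces \cite{Mor24}.

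As in \cite{MM24}, we start from the models of Koll\'ar and Xu \cite{KX16}, remove part of the boundary, and collapse what remains by the MMP, following de Fernex, Koll\'ar and Xu \cite{dFKX17}. We show that these collapses are homogeneous inside the whole dual complex, a notion that goes back to Stallings \cite{Sta67}. They therefore preserve regular neighborhoods, even when the dual complex is singular. We then move along the axis by adjunction, using the orbifold computation of \cite{MS21}, until only the core is left.

\section{Preliminaries}

This section collects what we need about dual complexes, complexity, and PL topology. The ground field is algebraically closed of characteristic zero, and all varieties are projective. We follow \cite{KM98,Kol13} for the MMP and \cite{RS72} for PL topology.

\subsection{Dual complexes and sources}
Let $(X,B)$ be a dlt pair. Its \emph{strata} are $X$ and the irreducible components of the intersections of components of $\lfloor B\rfloor$. Distinct components of one such intersection are disjoint, and the proper strata are the lc centers. Adjunction gives a dlt pair $(W,B_W)$ on each stratum \cite[\S4.2]{Kol13}.

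The dual complex $\DD(X,B)$ is a regular $\Delta$-complex with one cell $\sigma_W$ for each proper stratum $W$. We put $\sigma_X=\emptyset$. For every stratum,
\[
\Lk(\sigma_W)=\DD(W,B_W).
\]
For an lc pair, the dual complex is computed on a dlt modification.

A crepant birational map of dlt pairs induces a PL homeomorphism of dual complexes, which matches the vertices of the divisors that appear on both models \cite[Proposition 11]{dFKX17}. If the map is an isomorphism at the generic point of a stratum, then its restriction to that stratum is crepant. The minimal strata of the dlt models of a log Calabi--Yau pair are all crepant birational \cite[Theorems 4.40 and 4.45]{Kol13}. Thus the source is well defined up to crepant birational equivalence, it is shared by all strata, and
\[
\dim\DD(X,B)+1=\dim X-\coreg(X,B).
\]

\begin{lemma}\label{lem:conn}
Let $(X,\Delta)$ be lc, and let $f\colon X\to Y$ be a contraction such that $-(K_X+\Delta)$ is $f$-ample. If $U$ is a union of lc centers, then the fibers of $U\to f(U)$ are connected.
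\end{lemma}

\begin{proof}
We have $R^1f_*\mathcal I_U=0$ by \cite[Theorem 11.1]{Fuj11}, so $\mathcal O_Y\to f_*\mathcal O_U$ is surjective.
\end{proof}

Crepant models are required to have effective boundary. A crepant model $(X',B')$ of $(X,B)$ \emph{extracts only lc places} if every prime divisor of $X'$ that is exceptional over $X$ lies in $\lfloor B'\rfloor$.

\begin{theorem}[\cite{KX16,MM24}]\label{thm:models}
Let $(X,B)$ be a log Calabi--Yau pair.
\begin{enumerate}
\item There are a $\qq$-factorial dlt crepant model $(X',B')$, extracting only lc places, and a contraction $X'\to Z$ of Fano type with the following properties. Every lc center dominates $Z$, and $\lfloor B'\rfloor$ supports an effective divisor that is big over $Z$.
\item If $\coreg(X,B)=0$, then $Z$ is a point, and the model can be chosen so that the components of $\lfloor B'\rfloor$ span $\Cl(X')_\qq$.
\end{enumerate}
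\end{theorem}

\begin{proof}
We may assume that $(X,B)$ is $\qq$-factorial and dlt. A small perturbation of the fractional coefficients gives a dlt log Calabi--Yau pair with rational coefficients, the same support and the same lc places. A model that works for the perturbed pair works for $(X,B)$. For rational coefficients, (1) is \cite[Theorem 49]{KX16} followed by a dlt modification.

The model in (2) is the one constructed in the proof of \cite[Theorem 3.1]{MM24}. It is a dlt modification of a Mori fiber space with a horizontal component of the reduced boundary. The base is a point, or a generalized pair of coregularity zero obtained inductively by the same construction. The preimage of its reduced boundary lies in the reduced boundary of the total space. The spanning property follows by induction on the dimension.
\end{proof}

\subsection{Orbifold complexity}
Let $\NS(X)$ be the space of Weil $\qq$-divisors modulo algebraic equivalence. Equivalently, we divide by the push-forwards of numerically trivial divisors on a resolution $Y\to X$. By the negativity lemma, this relation is numerical equivalence on $\qq$-Cartier divisors, and the exceptional prime divisors form a basis of the kernel of $\NS(Y)\to\NS(X)$.

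\begin{definition}[cf.\ \cite{MS21}]\label{def:orb}
A \emph{decomposition} $\Theta$ of a log Calabi--Yau pair $(X,B)$ is an expression
\[
\sum_{E}\Big(1-\frac1{n_E}\Big)E+\sum_{j}b_jB_j\ \leq\ B.
\]
Here $E$ runs over the prime divisors, and the $n_E$ are positive integers, almost all equal to $1$. The finitely many \emph{parts} $B_j$ are nonzero effective $\qq$-divisors with $n_E\coeff_E(B_j)\in\zz$ for all $E$. The \emph{weights} $b_j$ are positive real numbers. The \emph{rank} of $\Theta$ is the dimension of the span of the parts in $\NS(X)$, and
\[
c(\Theta)=\dim X+\rank\Theta-\sum_jb_j.
\]
We define $\ob(X,B)$ as the infimum of $c(\Theta)$ over all decompositions of all crepant models of $(X,B)$.
\end{definition}

The decomposition into prime components shows that $\ob\leq\cb$. Moraga and Svaldi proved that $c(\Theta)\geq0$; see \cite[Theorem 3]{MS21} and the remark on algebraic equivalence that follows it. Their inequality extends to real coefficients by rational approximation. Comparing coefficients, we see that every prime divisor $E$ satisfies
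\begin{equation}\label{eq:weights}
\sum_{j:\,E\subset\supp B_j}b_j\ \leq\ 1-n_E(1-\coeff_EB)\ \leq\ \coeff_EB\ \leq\ 1.
\end{equation}

\begin{lemma}\label{lem:decomp}
Let $\Theta$ be a decomposition of $(X,B)$. Neither of the following operations increases $c(\Theta)$. In both, the parts that become zero are discarded.
\begin{enumerate}
\item Given a component $S$ of $\lfloor B\rfloor$, delete $S$ from every part, set $n_S=1$, and add $S$ as a part of weight one.
\item Given a crepant model $(X',B')$ that extracts only lc places, take the strict transform of $\Theta$ and add each extracted divisor as a part of weight one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If no part is discarded, then the total weight grows by one and the rank by at most one. Otherwise $S$ lies in the old span, so the rank does not change, and the discarded weight is at most one by \eqref{eq:weights}.

(2) Let $s$ be the dimension of the space of divisors spanned by the discarded parts. There are $s$ prime divisors whose coefficients are coordinates on this space. Each discarded part contains one of them, so the discarded weight is at most $s$ by \eqref{eq:weights}.

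Let $Y$ be a common resolution. Suppose that $e$ divisors are extracted on $X'$, and that $e'$ divisors of $Y$ are exceptional over both models. The preimage in $\NS(Y)$ of the span of the parts has dimension $\rank\Theta+e+e'$. It maps onto the new span with kernel of dimension at least $s+e'$. So the rank grows by at most $e-s$, and the total weight grows by at least $e-s$.
\end{proof}

\subsection{Axes and cores}
We include a proof of the part of Morton's theorem \cite{Mor70} that we use.

\begin{lemma}\label{lem:axis}
Every compact polyhedron $P$ can be written as $\Sigma*\KK$, with $\Sigma$ a sphere or a disk and $\KK$ reduced. The subset $\Sigma\subset P$ and the PL type of $\KK$ are unique. If $P$ is a regular $\Delta$-complex, then $\Sigma$ is a subcomplex, and the link in $P$ of a cell $\sigma\subset\Sigma$ has core $\KK$ and axis $\Lk(\sigma,\Sigma)$.
\end{lemma}

\begin{proof}
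We use induction on the dimension. Existence follows by splitting off cone and suspension factors. Fix such a join decomposition. By induction, the link of each point $x$ has a well-defined core. If $x\in\Sigma$, then this link is $\Lk(x,\Sigma)*\KK$, and its core is $\KK$. Otherwise the link is the join of a sphere or a disk with the link of a point in $\KK$, so its core has dimension less than $\dim\KK$. Since $\Sigma$ is empty exactly when $P$ is reduced, this determines $\Sigma$ and $\KK$ from $P$.

Points in the interior of a cell $\sigma$ have link $\partial\sigma*\Lk(\sigma)$. Therefore $\Sigma$ consists of the cells whose link has a core of dimension $\dim\KK$, and for these cells the core is $\KK$. Applying this description to $\Lk(\sigma)$ gives the last claim.
\end{proof}

By uniqueness, the apex of a cone and the poles of a suspension lie on the axis. Conversely, if $v$ lies on the axis of $P$, then $P$ is a cone with apex $v$ or a suspension with pole $v$. Indeed, this holds for every point of a disk or a sphere.

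\subsection{Homogeneous collapses}
Let $P$ be a regular $\Delta$-complex. The \emph{handle} $H_\rho$ of a cell $\rho$ is the star of its barycenter in the second barycentric subdivision. For a subcomplex $Q$, the union $N(Q)=\bigcup_{\rho\subset Q}H_\rho$ is a regular neighborhood of $Q$, and its frontier $\dot N(Q)$ is collared in it \cite[Chapter 3]{RS72}. The following lemma is a form of the homogeneous collapsing of \cite{Sta67,Aki69}.

\begin{lemma}\label{lem:collapse}
Let $Q\searrow Q'$ be an elementary collapse of subcomplexes of $P$, which removes a cell $\tau$ and its free facet $\sigma$. Let $v$ be the vertex of $\Lk(\sigma,P)$ defined by $\tau$.
\begin{enumerate}
\item If $v$ lies on the axis of $\Lk(\sigma,P)$, then $N(Q)\PL N(Q')$.
\item If $\Lk(\sigma,P)$ is a suspension with pole $v$, then $(N(Q),\dot N(Q))\PL(N(Q'),\dot N(Q'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
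Each handle is a product $H_\rho=\rho_0\times C_\rho$, where $\rho_0=H_\rho\cap\rho$ is a disk and $C_\rho$ is the cone over $\Lk(\rho)$. Put $L=\Lk(\tau)$, $C=C_\tau$ and $I=[0,1]$. Then $H_\sigma\cap H_\tau=\sigma_0\times C$. Here we view $\sigma_0$ as a disk in $\partial\tau_0$, and $C$ as a cone neighborhood of $v$ in $\Lk(\sigma)$. The two handles meet $N(Q')$ in $\partial\sigma_0\times C_\sigma$ and $\overline{\partial\tau_0\setminus\sigma_0}\times C$, respectively.

The link of $\sigma$ is a cone with apex $v$ or a suspension with pole $v$. In both cases there is a PL homeomorphism $C_\sigma\simeq C\times I$ that extends $C=C\times\{0\}$. It takes $\Lk(\sigma)$ to $(C\times\{0\})\cup(L\times I)$ in the first case, and to $(C\times\{0,1\})\cup(L\times I)$ in the second. Hence $H_\sigma\cup H_\tau=E\times C$, where $E=\tau_0\cup(\sigma_0\times I)$ is a disk. This set meets $N(Q')$ in
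\[
R=E_-\times C,\qquad\text{where } E_-=\overline{\partial E\setminus(\sigma_0\times\{1\})}.
\]
The polyhedron $R$ is a cone over $F=(\partial E_-\times C)\cup(E_-\times L)$. The set $R\setminus F$ meets only handles of cells of $Q$, so it is open in $\dot N(Q')$. Writing $E\simeq E_-\times I$, we obtain $N(Q)=N(Q')\cup(R\times I)$. In the suspension case, $\dot N(Q)$ is obtained from $\dot N(Q')$ by replacing $R$ with $R^+=(F\times I)\cup(R\times\{1\})$.

A collar of $\dot N(Q')$ gives $R\times[-1,0]\subset N(Q')$. It meets the closure of the rest of $N(Q')$ inside $R^-=(F\times[-1,0])\cup(R\times\{-1\})$. Now $R\times[-1,1]$ is a cone over $R^-\cup R^+$, and $R\times[-1,0]$ is a cone over $R^-\cup R$. Choose a PL homeomorphism $R^+\to R$ fixing $F$, and extend it by the identity on $R^-$. Coning it, and extending by the identity elsewhere, gives the required homeomorphism.
\end{proof}

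\section{Ample divisors in the boundary and the axis}

In this section, we find points on the axis of a dual complex. The three parts of the following theorem are proved by a simultaneous induction. We write $v_S$ for the vertex of a component $S$ of $\lfloor B\rfloor$.

\begin{theorem}\label{thm:ample}
Let $(X,B)$ be a dlt log Calabi--Yau pair, and let $X\to Z$ be a surjective morphism. Let $A$ and $D$ be effective $\rr$-Cartier divisors such that $A$ is ample over $Z$ and some component of $D$ dominates $Z$.
\begin{enumerate}
\item If $D=S$ is a component of $\lfloor B\rfloor$ and $A$ is supported on $\lfloor B\rfloor-S$, then $\DD(X,B)$ is a suspension with pole $v_S$.
\item If $D\leq\{B\}$ and $A$ is supported on $\lfloor B\rfloor$, then $\DD(X,B)$ is a cone.
\item If $D=S$ is a component of $\lfloor B\rfloor$ and $A$ is supported on $B-S$, then $v_S$ lies on the axis of $\DD(X,B)$.
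\end{enumerate}
\end{theorem}

We first study a single step of the $(K_X+B-D)$-MMP.

\begin{definition}
A \emph{step} $(X,B,D,f)$ consists of the following data:
\begin{itemize}
\item a $\qq$-factorial log Calabi--Yau pair $(X,B)$;
\item a divisor $0\leq D\leq B$ such that $(X,\Gamma)$ is dlt, where $\Gamma=B-D$;
\item the contraction $f\colon X\to Y$ of a $D$-positive extremal ray.
\end{itemize}
A stratum of $(X,\Gamma)$ is \emph{exceptional} if it lies in the union $\Exc(f)$ of the positive-dimensional fibers. If $f$ is a Mori fiber space, then every stratum, including $X$, is exceptional.
\end{definition}

Since $(X,B)$ is lc, no stratum of $(X,\Gamma)$ lies in $\supp D$. If $f$ is birational, let $X\dashrightarrow X^+$ be the flip or divisorial contraction. By \cite[Lemma 3.38]{KM98}, the strata of $(X^+,\Gamma^+)$ are exactly the transforms of the non-exceptional strata. The following pairing comes from the proof of \cite[Theorem 19]{dFKX17}.

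\begin{lemma}\label{lem:pairing}
Let $(X,B,D,f)$ be a step, and let $T$ be an $f$-ample component of $\lfloor\Gamma\rfloor$. Then $W\mapsto W\cap T$ is a bijection from the exceptional strata not contained in $T$ to those contained in $T$. Moreover, $f(W\cap T)=f(W)$.
\end{lemma}

\begin{proof}
Let $W\not\subset T$ be exceptional. Every fiber over $f(W)$ meets $T$. Lemma~\ref{lem:conn}, applied to $W\cup T$ when $W\neq X$, gives $f(W\cap T)=f(W)$. The same lemma shows that $W\cap T\to f(W)$ has connected fibers. So $W\cap T$ is connected, and it is a single stratum.

Conversely, let $V\subset T$ be an exceptional stratum. There is a unique stratum $W\not\subset T$ such that $V$ is a component of $W\cap T$. Suppose that $W$ is not exceptional. Then $f$ is birational. Let $f^+\colon X^+\to Y$ be the induced morphism, and fix $y\in f(V)$. The divisor $-T^+$ is $f^+$-ample and $y\in f^+(T^+)$, so $T^+$ contains the fiber over $y$. Hence some component of $W^+\cap T^+$ meets this fiber. It is the transform of a non-exceptional component $V'$ of $W\cap T$ with $y\in f(V')$. The fiber of $W\cap T$ over $y$ is connected by Lemma~\ref{lem:conn}, so $V'=V$. This is a contradiction.
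\end{proof}

\begin{lemma}\label{lem:links}
Let $(X,B,D,f)$ be a step, and let $T$ be an $f$-ample component of $B$ that is not a component of $D$. Let $W\not\subset T$ be an exceptional stratum. There is a dlt modification of $(X,B)$, which is an isomorphism outside $\supp D$, on which the transform $\widetilde W$ of $W$ has the following property. The morphism $(\widetilde W,B_{\widetilde W})\to f(W)$ satisfies the hypotheses of:
\begin{enumerate}
\item Theorem~\ref{thm:ample}{\rm(1)}, if both $D$ and $T$ are supported on $\lfloor B\rfloor$;
\item Theorem~\ref{thm:ample}{\rm(2)}, if $D$ is supported on $\lfloor B\rfloor$ and $T$ is not;
\item Theorem~\ref{thm:ample}{\rm(3)}, if $T$ is supported on $\lfloor B\rfloor$.
\end{enumerate}
In {\rm(1)} and {\rm(3)}, the divisor $S$ is the transform of $W\cap T$.
\end{lemma}

\begin{proof}
The pair $(X,B)$ is $\qq$-factorial, and it is dlt outside $\supp D$. So it has a $\qq$-factorial dlt modification $g\colon(\widetilde X,\widetilde B)\to(X,B)$ that is an isomorphism outside $\supp D$. There is an effective exceptional divisor $F$ with $-F$ ample over $X$ \cite[Lemma 2.62]{KM98}. For small $\epsilon>0$, the divisor $g^*D-\epsilon F$ is effective and ample over $Y$. Its support is $g^{-1}(\supp D)$, which lies in $\supp\widetilde B$ and does not contain $\widetilde W$. Let $\widetilde A$ be its restriction to $\widetilde W$. Then $\widetilde A$ is ample over $f(W)$ and supported on $B_{\widetilde W}$. If $D$ is supported on $\lfloor B\rfloor$, then $\widetilde A$ is supported on $\lfloor B_{\widetilde W}\rfloor$. Let $\widetilde T$ be the strict transform of $T$.

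Suppose that $T\subset\lfloor B\rfloor$. By Lemma~\ref{lem:pairing}, $W\cap T$ is a stratum of $(X,\Gamma)$ that dominates $f(W)$. Its transform $S$ is a component of $\lfloor B_{\widetilde W}\rfloor$ and is not contained in $\supp\widetilde A$. It is $\qq$-Cartier, because it is a connected component of $\widetilde T\cap\widetilde W$. This proves (1) and (3).

In case (2), we claim that the fibers of $W\to f(W)$ have positive dimension. This is clear if $W=X$. Otherwise, let $D_1$ be an $f$-ample component of $D$. Both $W$ and $D_1$ are lc centers of $(X,B-\epsilon T)$, and Lemma~\ref{lem:conn} applies to this pair. Hence $f(W\cap D_1)=f(W)$, and the claim follows from $W\not\subset D_1$.

Thus a component of $W\cap T$ dominates $f(W)$. It does not lie in $\supp D$. Indeed, the components of $W\cap\supp D$ are lc centers of $(X,B-\epsilon T)$, so they are not contained in $T$. Therefore $\widetilde T|_{\widetilde W}$ has a component that dominates $f(W)$. Finally, $\widetilde T$ contains no stratum of $(\widetilde X,\widetilde B)$, so $\epsilon\widetilde T|_{\widetilde W}\leq\{B_{\widetilde W}\}$. This proves (2).
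\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
We assume all three parts in smaller dimension. Replacing $Z$ with the Stein factorization, we may assume that $X\to Z$ is a contraction. The dlt pair $(X,B-\epsilon A)$ is log Fano over $Z$, so $X$ is of Fano type over $Z$. Let $X_0\to X$ be a small $\qq$-factorialization. It does not change $P:=\DD(X,B)$, and the pull-back of $tA-D$ is nef over $Z$ for $t\gg0$.

Put $\Gamma=B-D$, so that $K_X+\Gamma\sim_\rr-D$. We run a $(K_{X_0}+\Gamma_0)$-MMP over $Z$ with scaling of $A$. It terminates by \cite{BCHM10}. Since $-D$ is not pseudo-effective over $Z$, it ends with a Mori fiber space, and all the scaling constants are positive. We obtain steps $(X_i,B_i,D_i,f_i)$, for $0\leq i\leq m$, in which $A_i$ is $f_i$-ample. Choose an $f_i$-ample component $T_i$ of $A_i$. It is not a component of $D_i$.

The complexes $P_i=\DD(X_i,\Gamma_i)$ form a decreasing sequence of subcomplexes of $P$. If $W$ is a stratum of $(X_i,\Gamma_i)$, then $X_i\dashrightarrow X_0$ is an isomorphism at its generic point. In the notation of Lemma~\ref{lem:links}, we therefore have
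\begin{equation}\label{eq:link}
\Lk(\sigma_W,P)\PL\DD(\widetilde W,B_{\widetilde W}),
\end{equation}
compatibly with the vertices that come from $P_i$.

In cases (1) and (2), each $T_i$ lies in $\lfloor\Gamma_i\rfloor$. Lemma~\ref{lem:pairing} groups the exceptional cells of $P_i$ into pairs $(\sigma_W,\sigma_{W\cap T_i})$. We remove the pairs with $W\neq X_i$ in order of decreasing dimension. Each removal is an elementary collapse, and we get
\begin{equation}\label{eq:collapse}
P_0\searrow P_1\searrow\dots\searrow P_m\searrow\{v_{T_m}\}.
\end{equation}

\emph{Proof of} (1). By \eqref{eq:link}, Lemma~\ref{lem:links}(1) and induction, Lemma~\ref{lem:collapse}(2) applies to each elementary collapse in \eqref{eq:collapse}. So $N(P_0)$ is a cone over its frontier. The subcomplex $P_0$ is the zero set of the barycentric coordinate $t_S$ of $v_S$. By uniqueness of regular neighborhoods, $\{t_S\leq\epsilon\}$ is a cone over $\{t_S=\epsilon\}$. The set $\{t_S\geq\epsilon\}$ is a cone over the same base, with apex $v_S$. This proves (1).

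\emph{Proof of} (2). Here $P_0=P$. By \eqref{eq:link}, Lemma~\ref{lem:links}(3) and induction, Lemma~\ref{lem:collapse}(1) applies to each elementary collapse in \eqref{eq:collapse}. So $P=N(P_0)\PL N(\{v_{T_m}\})$ is a cone.

\emph{Proof of} (3). We may now use (1) and (2) in dimension at most $\dim X$. Let $W\not\subset T_i$ be an exceptional stratum at step $i$, possibly $X_i$ itself. By Lemma~\ref{lem:links}, the link $\Lk(\sigma_W,P)$ is a suspension if $T_i\subset\lfloor B_i\rfloor$, and a cone otherwise. Taking $W=X_m$ shows that the axis $\Sigma$ of $P$ is nonempty.

Suppose that $v_S\notin\Sigma$. Then $\Sigma\subset P_0$, because $\Sigma$ is a subcomplex. Let $i$ be the first step at which a cell of $\Sigma$ is exceptional. Then $\Sigma\subset P_i$, and some maximal cell $\sigma_V$ of $\Sigma$ is exceptional. The link of a maximal cell of $\Sigma$ is reduced, by Lemma~\ref{lem:axis}. By the previous paragraph, the stratum of every exceptional maximal cell of $\Sigma$ must lie in $T_i$.

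In particular $T_i\subset\lfloor\Gamma_i\rfloor$, and $V=W\cap T_i$ for an exceptional stratum $W\not\subset T_i$. The link $\Lk(\sigma_W,P)$ is a suspension, so its axis $\Lk(\sigma_W,\Sigma)$ has at least two points. Hence $\sigma_W$ is a facet of a second maximal cell $\sigma_{V'}$ of $\Sigma$. The stratum $V'$ is a divisor of $W$ different from $W\cap T_i$. It is exceptional and does not lie in $T_i$, which is a contradiction.
\end{proof}

We will use Theorem~\ref{thm:ample} through the following criterion.

\begin{proposition}\label{prop:criterion}
Let $(X,B)$ be a $\qq$-factorial dlt log Calabi--Yau pair, and let $X\to Z$ be a contraction.
\begin{enumerate}
\item Let $D$ and $D'$ be effective $\qq$-divisors supported on $\lfloor B\rfloor$, without common components. Assume that some component of $D$ dominates $Z$, and that $D-D'$ is numerically equivalent to a vertical divisor. Then $\DD(X,B)$ is a suspension with pole $v_T$, for some component $T$ of $D'$.
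\item Assume that $\lfloor B\rfloor$ supports an effective divisor $D'$ that is big over $Z$, and that some component of $D=\{B\}$ dominates $Z$. Then $\DD(X,B)$ is not reduced.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), we rescale $D$ and $D'$ so that $D\leq B$. In both cases, a $(K_X+B-D)$-MMP over $Z$ with scaling of an ample divisor ends with a Mori fiber space \cite{BCHM10}. The transform of $D'$ is positive on the curves in its general fiber, so it has a relatively ample component $T$. We apply Lemma~\ref{lem:links} with $W$ equal to the total space. Parts (1) and (3) of Theorem~\ref{thm:ample} give the two conclusions.
\end{proof}

\section{Adjunction for the birational complexity}

In this section, we restrict decompositions to strata. The local computation in the next lemma is due to Moraga and Svaldi \cite{MS21}. We run an MMP beforehand so that enough parts meet the divisor.

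\begin{lemma}\label{lem:adj}
Let $(X,B)$ be a $\qq$-factorial dlt log Calabi--Yau pair with a decomposition $\Theta$. Let $X\to Z$ be a surjective morphism, and let $S$ be a component of $\lfloor B\rfloor$ that dominates $Z$. There is a crepant model $(S',B_{S'})$ of $(S,B_S)$ over $Z$ such that:
\begin{enumerate}
\item it has a decomposition $\Theta'$ with $c(\Theta')\leq c(\Theta)$;
\item if all parts of $\Theta$ are vertical over $Z$, then it has a decomposition $\Theta'$, with $\qq$-Cartier parts vertical over $Z$, such that $c(\Theta')\leq c(\Theta)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), we first apply Lemma~\ref{lem:decomp}(1) to $S$. In case (2), no part contains $S$, and we set $n_S=1$. Run a $(K_X+B-S)$-MMP over $Z$. It does not contract $S$, and it ends with a Mori fiber space $f\colon X'\to Z'$ on which the transform of $S$ is $f$-ample. We push $\Theta$ forward by Lemma~\ref{lem:decomp}(2), and keep the notation $S$, $B$, $B_j$ on $X'$. Let $\nu\colon S'\to S$ be the normalization, and let $B_{S'}$ be the different. This is a crepant model of the original pair $(S,B_S)$.

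We claim that the nonzero divisors $\nu^*B_j$, for $B_j\neq S$, are the parts of a decomposition of $(S',B_{S'})$ with the same weights. Put $\Delta=\sum(1-1/n_E)E$, and let $G$ be a component of some $\nu^*B_j$. Since $(X',S+\Delta+b_jB_j)$ is lc, the pair $(X',S+\Delta)$ is plt at the generic point of $\nu(G)$. By \cite[Chapter 16]{Kol92}, there is an integer $r\geq1$ with the following two properties. First, $r$ times any Weil divisor is Cartier at this point. Second, the coefficient of $G$ in the different of $\Delta$ is
\[
1-\frac1r+\sum_{E\supset\nu(G),\ E\neq S}\Big(1-\frac1{n_E}\Big)\frac{k_E}{r}\ <\ 1,
\]
where the $k_E$ are positive integers. So at most one $E$ in the sum has $n_E>1$, and it has $k_E=1$. Put $n_G=rn_E$ for this $E$, or $n_G=r$ if there is none. The coefficient above is then $1-1/n_G$, and $n_G\coeff_G(\nu^*B_j)\in\zz$ for every $j$. We put $n_G=1$ for all other prime divisors of $S'$. This proves the claim.

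A divisor that is vertical over $Z'$ is a union of fibers of $f$, so it meets $S$. In case (2), every part therefore survives restriction. The rank does not grow and the dimension drops by one, which proves (2).

In case (1), suppose first that $f$ has relative dimension at least two. Then the horizontal parts also meet $S$. The dimension and the total weight both drop by one, and the rank does not grow.

Suppose now that the general fiber is $\pp^1$. We keep only the parts that are vertical over $Z'$. Their span does not contain $S$, so the rank drops by at least one. It remains to see that the horizontal parts other than $S$ have total weight $b\leq1$. Let $\ell$ be the largest $n_E$ among the horizontal prime divisors. Each horizontal part has degree at least $1/\ell$ on the general fiber, while $B-S$ has degree at most one. Thus $(1-1/\ell)+b/\ell\leq1$, that is, $b\leq1$.
\end{proof}

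\begin{proof}[Proof of Theorem~\ref{thm:adj}]
By induction, it suffices to treat a divisorial stratum $W=S$. Let $\Theta$ be a decomposition of a crepant model of $(X,B)$. That model has a $\qq$-factorial dlt modification on which $S$ is a divisor \cite[Corollary 1.38]{Kol13}. Lemma~\ref{lem:decomp}(2) and Lemma~\ref{lem:adj}(1), with $Z$ a point, give $\ob(S,B_S)\leq c(\Theta)$.

Now assume that $\coreg(X,B)=0$, and let $\Theta$ be as before. By Lemma~\ref{lem:decomp}, we may assume that $\Theta$ is a decomposition of a model $(X',B')$ as in Theorem~\ref{thm:models}(2), and that each component of $\lfloor B'\rfloor$ is a part. Since $X'$ is of Fano type, $\NS(X')=\Cl(X')_\qq$, and the parts span this space. The total weight is at most $|B'|$ by \eqref{eq:weights}. Hence $c(\Theta)\geq c(X',B')\geq\cb(X,B)$.
\end{proof}

\section{Cores and birational complexity}

In this section, we prove the remaining statements of the introduction. We begin with the case in which the dual complex is its own core.

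\begin{proposition}\label{prop:reduced}
Let $(X,B)$ be a log Calabi--Yau pair whose dual complex is reduced, of dimension $d-1$. Then $\ob(X,B)\geq d+\ob(\Src(X,B))$.
\end{proposition}

\begin{proof}
Let $\Theta$ be a decomposition of a crepant model. By Theorem~\ref{thm:models}(1) and Lemma~\ref{lem:decomp}(2), we may assume that this model is $(X,B)$ itself, that it is $\qq$-factorial and dlt, and that it has a contraction $X\to Z$ as in Theorem~\ref{thm:models}(1). The components $S_1,\dots,S_m$ of $\lfloor B\rfloor$ dominate $Z$.

By Proposition~\ref{prop:criterion}(2), the divisor $\{B\}$ is vertical. By Proposition~\ref{prop:criterion}(1), the classes of the $S_i$ are linearly independent in $\NS(X)$ modulo vertical divisors. Using Lemma~\ref{lem:decomp}(1), we may assume that each $S_i$ is a part of weight one and that all other parts are supported on $\{B\}$. Removing the parts $S_i$ then lowers both the rank and the total weight by $m$. So we may assume that all parts of $\Theta$ are vertical.

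If $d>0$, we apply Lemma~\ref{lem:adj}(2) to $S_1$. The lc centers of the resulting pair $(S',B_{S'})$ dominate $Z$, as those of $(S_1,B_{S_1})$ do. Hence the parts of $\Theta'$ contain no lc center. On a $\qq$-factorial dlt modification, their pull-backs are their strict transforms. They form a decomposition with vertical parts and the same complexity as $\Theta'$.

We repeat the argument of the last paragraph. After $d$ adjunctions we reach a crepant model of the source, with a decomposition of complexity at most $c(\Theta)-d$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weak}]
We may assume that $(X,B)$ is dlt. Let $\sigma_W$ be a maximal cell of the axis, with $W=X$ if the axis is empty. By Lemma~\ref{lem:axis}, the complex $\DD(W,B_W)=\Lk(\sigma_W)$ is the core of $\DD(X,B)$. The two pairs have the same source. Theorem~\ref{thm:adj} and Proposition~\ref{prop:reduced} give
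\[
\ob(X,B)\geq\ob(W,B_W)\geq\dim\DD(W,B_W)+1+\ob(\Src(X,B)).
\]
This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:weak} follows, because the last term is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Put $k=\dim\core P+1$. The lower bounds come from Theorem~\ref{thm:main}. By the same theorem, $\core P=\DD(W,B_W)$ for a pair of coregularity zero, which has dimension $k$. We choose the model of Theorem~\ref{thm:models}(2), so that $c(W,B_W)\leq k$.

The pairs $(\pp^1,\{0\}+\{\infty\})$ and $(\pp^1,\{0\}+\frac12\{1\}+\frac12\{\infty\})$ have dual complexes $\mathbb S^0$ and a point, respectively. Taking the product with one of them preserves the complexity, and replaces the dual complex with its suspension or its cone. After finitely many such products, we obtain a pair of coregularity zero with dual complex $P$ and complexity at most $k$. This proves the first claim.

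The product of this pair with any crepant model of $(V,B_V)$ has dual complex $P$ and source $(V,B_V)$. Pulling back decompositions from the two factors shows that its $\ob$ is at most $k+\ob(V,B_V)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The dual complex of a log Calabi--Yau pair is pure-dimensional, and it is connected unless it consists of two points. Its rational cohomology vanishes in degrees strictly between zero and its dimension. See \cite[Proposition 4.37]{Kol13} and \cite[Theorem 2]{KX16}. All of this applies to its links as well.

So in dimension zero such a complex is a point or $\mathbb S^0$, and in dimension one it is an interval or a circle. In dimension two it is a connected surface with first Betti number zero, that is, a sphere, a disk or $\rr\pp^2$. The only possible cores of dimension at most two are therefore $\emptyset$ and $\rr\pp^2$. Now (1) and (2) follow from Theorem~\ref{thm:main}.

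In (3), the core has smaller dimension than $\DD(X,B)$, so the axis is nonempty.

In (4), every crepant model has reduced boundary, so $c$ is an integer. We prove the claim under the weaker assumption $\ob(X,B)\leq c\leq n$, by induction on $n-c$. There is nothing to prove if $n=c$. Otherwise, Lemma~\ref{lem:decomp} gives a $\qq$-factorial dlt crepant model on which the components of the boundary satisfy a nontrivial numerical relation. By Proposition~\ref{prop:criterion}(1), with $Z$ a point, we have $\DD(X,B)\PL\mathbb S^0*\DD(T,B_T)$ for some component $T$. Here $K_T+B_T\sim0$, and $\ob(T,B_T)\leq c$ by Theorem~\ref{thm:adj}. So the induction hypothesis applies to $T$.

Finally, suppose that the dual complex is a PL manifold with nonempty axis. The link of a point of the axis is a sphere or a disk, so the core is empty by Lemma~\ref{lem:axis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
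The birational complexity of such a pair is an integer, and it lies between $0$ and $n$ by Theorem~\ref{thm:models}(2). A pair of index one and complexity one is crepant birational to a toric pair \cite{ELY25}, so the value $1$ does not occur.

By Theorem~\ref{thm:adj}, taking the product with $(\pp^1,\{0\}+\{\infty\})$ does not change the birational complexity of a pair of coregularity zero. So it suffices to realize each value in some dimension at most $n$. Toric pairs give $0$, a threefold of \cite{LMV24} gives $2$, and Example~\ref{ex:rigid} gives each $k\geq3$ in dimension $k$.
\end{proof}

\section{Examples and questions}

We end with the two examples used above and a question. The pairs in the first example appear in \cite[Examples 9.1 and 9.6]{MM24}.

\begin{example}\label{ex:counter}
Let $3\leq k\leq n$. Let $(Y_k,\Delta_k)$ be the quotient of $(\pp^1)^k$, with its toric boundary, by the inversion of the torus. It is $\qq$-factorial and dlt, it has Picard rank $k$, and $\Delta_k$ has $k$ components. Its dual complex is $\rr\pp^{k-1}$, which is reduced. Put
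\[
(X,B)=(Y_k,\Delta_k)\times\big(\pp^1,\tfrac23\{0\}+\tfrac23\{1\}+\tfrac23\{\infty\}\big)^{n-k}.
\]
Then $\DD(X,B)=\rr\pp^{k-1}$ and $c(X,B)=2n-k-2(n-k)=k$. By Theorem~\ref{thm:weak},
\[
\cb(X,B)=k=n-\coreg(X,B).
\]
So the thresholds in parts (1), (2) and (3) of Corollary~\ref{cor:small} are sharp.

The space $\rr\pp^{k-1}$ is not a union of two contractible subcomplexes, because its mod $2$ cohomology has a nonzero product of classes of positive degree. For $n>k$, this contradicts \cite[Theorem 1.14]{MM24} as stated. The first case of the proof of \cite[Theorem 7.1]{MM24} needs a relative $(K_X+\lfloor B\rfloor)$-MMP to end with a Mori fiber space. This fails when, as here, $\{B\}$ is vertical over the base of the Koll\'ar--Xu model.
\end{example}

\begin{example}\label{ex:rigid}
Let $k\geq3$ and $h=x_0x_1\cdots x_k+x_1^{k+1}+\dots+x_k^{k+1}$. For a general form $g(x_0,\dots,x_k,y)$ of degree $k$, put
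\[
X=\{h+yg=0\}\subset\pp^{k+1},\qquad B=X\cap\{y=0\}.
\]
The only singular point of $B$ is $p=[1:0:\dots:0]$. Since $g(p)\neq0$, Bertini's theorem shows that $X$ is smooth, and we have $K_X+B\sim0$.

The exceptional divisor $\pp^{k-1}$ of the blow-up of $p$ has log discrepancy zero, and adjunction gives it its toric boundary. By inversion of adjunction, $(X,B)$ is a log Calabi--Yau pair of coregularity zero. The variety $X$ is birationally superrigid \cite{dF13}. A pair of index one and coregularity zero on such a variety has birational complexity equal to its dimension \cite[Corollary 1.3]{Mor24}. Thus $\cb(X,B)=k$.
\end{example}

Theorem~\ref{thm:main} bounds the dimension of the core, but it does not describe the cores of dimension three or more. In particular, it does not answer the question of Koll\'ar and Xu. We could settle the following question only for $c<4$, by Corollary~\ref{cor:small}.

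\begin{question}
Fix a real number $c$. Do the dual complexes of log Calabi--Yau pairs with $\cb\leq c$ have only finitely many cores, up to PL homeomorphism?
\end{question}

\end{document}
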